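# One term is enough: a short proof of the bounded $H_\infty$-calculus for hypoelliptic pseudodifferential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilyj, Schrohe and Seiler proved that sectorially hypoelliptic pseudodifferential operators have a bounded $H_\infty$-calculus, both in operator norm and in the symbol topology. Their proof uses Seeley's recursive parametrix, Beals' spectral invariance theorem and the continuity of inversion in Fréchet algebras. We prove their theorem from the composition formula alone, using the pointwise inverse of the symbol as the parametrix. We also treat their extensions to closed manifolds and to more general symbol classes. In the Weyl–Hörmander calculus the argument removes their two extra assumptions on the metric from the operator theorem.

## 1. The theorem

Fix $0\le\delta<\rho\le1$. Let $S^s=S^s_{\rho,\delta}(\mathbb R^n\times\mathbb R^n)$ be the Hörmander class with its Fréchet topology. Symbols take values in square matrices, and $|\cdot|$ is the operator norm. The Leibniz product is defined by $\operatorname{op}(p\#p')=\operatorname{op}(p)\operatorname{op}(p')$.

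Fix $0<\theta<\pi$ and put
$$\Sigma=\{z\ne0:|\arg z|<\theta\},\qquad \Lambda=\mathbb C\setminus\Sigma .$$
Orient $\partial\Sigma$ with $\Sigma$ on its left. Let $H$ be the space of holomorphic functions on $\Sigma$ with $|f(z)|\le C(|z|^d+|z|^{-d})^{-1}$ for some $C,d>0$. On $\partial\Sigma$ we use their nontangential boundary values.

A symbol $a\in S^m$, $m\ge0$, is **$\Lambda$-hypoelliptic** if there are $c,C_0>0$ such that, for $|\xi|\ge C_0$, the spectrum of $a(x,\xi)$ avoids $\Lambda\cup\{|\lambda|\le c\}$ and
$$|\partial_\xi^\alpha\partial_x^\beta a|\;|(a-\lambda)^{-1}|\le c_{\alpha\beta}\langle\xi\rangle^{-\rho|\alpha|+\delta|\beta|}\qquad(\alpha,\beta\in\mathbb N_0^n,\ \lambda\in\Lambda).\tag{1}$$

Let $E\hookrightarrow\mathcal S'$ be any Banach space that contains $\mathcal S$ densely and for which $\operatorname{op}:S^0\to\mathcal L(E)$ is continuous. Let $A$ be the closure in $E$ of $\operatorname{op}(a)|_{\mathcal S}$.

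**Theorem.** *Let $a$ be $\Lambda$-hypoelliptic.*

**(a)** *Suppose that $\Lambda$ lies in the resolvent set of $A$. Then $\|(A-\lambda)^{-1}\|\le C\langle\lambda\rangle^{-1}$ on $\Lambda$, and there is $M$ such that, for all $f\in H$,*
$$f(A)=\frac i{2\pi}\int_{\partial\Sigma}f(\lambda)(A-\lambda)^{-1}d\lambda\quad\text{satisfies}\quad\|f(A)\|_{\mathcal L(E)}\le M\|f\|_\infty .$$

**(b)** *Suppose that $a-\lambda$ has a $\#$-inverse $u_\lambda$ for every $\lambda\in\Lambda$. Then, for $f\in H$, the integral*
$$f_\#(a)=\frac i{2\pi}\int_{\partial\Sigma}f(\lambda)u_\lambda\,d\lambda$$
*converges in $S^0$. For every continuous seminorm $q$ on $S^0$ we have $q(f_\#(a))\le M_q\|f\|_\infty$, with $M_q$ independent of $f$.*

**(c)** *For all large $t>0$, the symbol $a+t$ is $\Lambda$-hypoelliptic and satisfies the invertibility assumptions of (a) and (b).*

These are Theorem 3.5, Theorem 3.2 and Corollary 2.9 of Bilyj, Schrohe and Seiler [BSS], in the arXiv numbering. As usual, the bound in (a) extends to all bounded holomorphic $f$ by McIntosh's convergence lemma [Mc].

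### Previous work

Parameter-dependent parametrices go back to Seeley [S] and, for hypoelliptic symbols, to Kumano-go and Tsutsumi [KT]. Bounded $H_\infty$-calculi for parameter-elliptic operators were obtained in [AHS, ES, DSS], among other papers. The recent holomorphic calculus of [GR] also assumes parameter-ellipticity and uses a parametrix expansion.

The only earlier proof of the Theorem that I know is that of [BSS]. It has four steps.

1. Construct Seeley's symbols $b_0,b_1,\dots$ recursively, and determine the structure of all their derivatives.
2. Sum enough of them to make the error $O(|\lambda|^{-1})$ in $S^0$. Repeat the construction on the other side.
3. Remove the error using Beals' theorem that $S^0$ is spectrally invariant in $\mathcal L(L^2)$ [B2], together with the continuity of inversion [W].
4. Estimate the integral of each $b_j$ on a contour depending on $(x,\xi)$.

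### What is new

**Steps 1 and 2 are replaced by one inequality.** An error $O(|\lambda|^{-\varepsilon})$ is enough, because $|\lambda|^{-1-\varepsilon}$ is integrable at infinity. The pointwise inverse already achieves this on both sides (Lemma 3). Part (a) then follows in a few lines, without inverting anything in a symbol algebra.

**Step 3 is replaced by a geometric series.** The error also has negative order. Its Neumann series can therefore be summed in $S^0$ by an elementary kernel estimate (Lemma 4). This gives (b) without spectral invariance, and even without $L^2$-boundedness.

Step 4 is taken from [BSS], but is needed for one term only (Lemma 2). Splitting a resolvent into a main term and an integrable remainder, and trading decay in $\xi$ for decay in $\lambda$, are familiar from the elliptic theory cited above. Neumann series of symbols were summed by Kumano-go [K, Appendix] using estimates for multiple products. Negative order makes those estimates unnecessary here.

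### The one result used

The proof of the Theorem uses only the standard composition theorem [K, Chapter 2]. The product is given by the oscillatory integral
$$(p\#p')(x,\xi)=(2\pi)^{-n}\iint e^{-iy\cdot\eta}p(x,\xi+\eta)\,p'(x+y,\xi)\,dy\,d\eta ,\tag{2}$$
so $\partial_{x_j}$ and $\partial_{\xi_j}$ obey the product rule for $\#$. For every $N\ge0$,
$$p\#p'=\sum_{|\gamma|<N}\frac1{\gamma!}\partial_\xi^\gamma p\,D_x^\gamma p'+R_N(p,p'),\tag{3}$$
where $R_N:S^s\times S^{s'}\to S^{s+s'-N(\rho-\delta)}$ is bilinear and continuous.

## 2. The one-term parametrix

Put
$$w=1+|a(x,\xi)|,\qquad h=\langle\xi\rangle^{-(\rho-\delta)}.$$
For a positive function $W(x,\xi,\lambda)$, write $p\prec W$ if
$$|\partial_\xi^\alpha\partial_x^\beta p|\le C_{\alpha\beta}\,W\,\langle\xi\rangle^{-\rho|\alpha|+\delta|\beta|}\quad\text{for all }\alpha,\beta.$$
No regularity of $W$ is required. Constants never depend on $x,\xi,\lambda$ or $f$. By the product rule,
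$$p\prec W,\quad p'\prec W'\quad\Longrightarrow\quad\partial_\xi^\gamma p\,D_x^\gamma p'\prec h^{|\gamma|}WW'.\tag{4}$$

Choose a smooth function $\chi(\xi)$ that vanishes for $|\xi|\le2C_0$ and equals $1$ for large $|\xi|$. Our parametrix is
$$b_\lambda=\chi\,(a-\lambda)^{-1}+(1-\chi)(1-\lambda)^{-1}.$$
The second summand makes the error decay in $\lambda$ at low frequencies too.

**Lemma 1.** *We have $a\prec w$. On the set where $\lambda\in\Lambda$ or $|\lambda|\ge2w$, we have $b_\lambda\prec(w+|\lambda|)^{-1}$. The map $\Lambda\ni\lambda\mapsto b_\lambda\in S^0$ is continuous and $O(\langle\lambda\rangle^{-1})$.*

*Proof.* Let $|\xi|\ge C_0$. Since $1\le|a||a^{-1}|$, estimate (1) with $\lambda=0$ gives $a\prec w$. Next,
$$|(a-\lambda)^{-1}|\lesssim(w+|\lambda|)^{-1}.\tag{5}$$
For $\lambda\in\Lambda$ this follows from (1) with $\alpha=\beta=0$, the bound $|a|\ge c$, and the identity $\lambda(a-\lambda)^{-1}=a(a-\lambda)^{-1}-1$. For $|\lambda|\ge2w$ it follows from the geometric series. Repeated use of
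$$\partial(a-\lambda)^{-1}=-(a-\lambda)^{-1}(\partial a)(a-\lambda)^{-1}$$
now gives $(a-\lambda)^{-1}\prec(w+|\lambda|)^{-1}$.

For bounded $\xi$ we have $a\prec1$, $w\asymp1$ and $|1-\lambda|\gtrsim1+|\lambda|$. This proves the estimates. Finally, the resolvent identity gives $b_\lambda-b_\mu\prec|\lambda-\mu|$ on $\Lambda$. ∎

**Lemma 2.** *For $f\in H$, the symbol $b_f=\frac i{2\pi}\int_{\partial\Sigma}f(\lambda)b_\lambda\,d\lambda$ satisfies $b_f\prec\|f\|_\infty$.*

*Proof.* The integral converges in $S^0$ by Lemma 1. Differentiate under the integral sign, and then fix $(x,\xi)$. The function $\lambda\mapsto\partial_\xi^\alpha\partial_x^\beta b_\lambda(x,\xi)$ is rational, vanishes at infinity, and has its poles in $\Omega=\Sigma\cap\{|\lambda|<2w\}$. By Cauchy's theorem we may replace $\partial\Sigma$ by $\partial\Omega$. (Apply it to $f(\cdot+\tau)$ and let $\tau\downarrow0$.) The new contour has length $\lesssim w$. On it, Lemma 1 bounds the integrand by a constant times $\|f\|_\infty w^{-1}\langle\xi\rangle^{-\rho|\alpha|+\delta|\beta|}$. ∎

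**Lemma 3.** *Let $\varepsilon=(\rho-\delta)/(m+1)$. For $\lambda\in\Lambda$, the errors*
$$r_\lambda=1-(a-\lambda)\#b_\lambda,\qquad r'_\lambda=1-b_\lambda\#(a-\lambda)$$
*are $O(\langle\lambda\rangle^{-\varepsilon})$ in $S^{-\varepsilon}$.*

*Proof.* Choose $N$ with $(N-1)(\rho-\delta)\ge m$. Applying (3) to $a\#b_\lambda$ gives
$$-r_\lambda=\frac{(1-\chi)(a-1)}{1-\lambda}+\sum_{0<|\gamma|<N}\frac1{\gamma!}\partial_\xi^\gamma a\,D_x^\gamma b_\lambda+R_N(a,b_\lambda).$$
The first and last terms are $\prec h/(1+|\lambda|)$. By (4) and Lemma 1, the sum is $\prec hw/(w+|\lambda|)$. Since $1\le w\lesssim\langle\xi\rangle^m$ and $0<\varepsilon\le1$,
$$\frac h{1+|\lambda|}\le\frac{hw}{w+|\lambda|}\le h\Big(\frac w{w+|\lambda|}\Big)^{\varepsilon}\le\frac{hw^\varepsilon}{\langle\lambda\rangle^{\varepsilon}}\lesssim\langle\xi\rangle^{-\varepsilon}\langle\lambda\rangle^{-\varepsilon}.\tag{6}$$
For $r'_\lambda$, exchange the two factors. ∎

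## 3. Proof of (a)

The identity $(A-\lambda)\operatorname{op}(b_\lambda)=1-\operatorname{op}(r_\lambda)$ holds on $\mathcal S$. It holds on $E$ because $\mathcal S$ is dense and $A$ is closed. Hence
$$(A-\lambda)^{-1}=\operatorname{op}(b_\lambda)+(A-\lambda)^{-1}\operatorname{op}(r_\lambda).\tag{7}$$
For large $\lambda\in\Lambda$, Lemma 3 gives $\|\operatorname{op}(r_\lambda)\|\le\frac12$, and so
$$\|(A-\lambda)^{-1}\|\le2\|\operatorname{op}(b_\lambda)\|\lesssim\langle\lambda\rangle^{-1}.$$
On the remaining compact part of $\Lambda$ the resolvent is bounded by continuity. The last term in (7) is therefore $O(\langle\lambda\rangle^{-1-\varepsilon})$. By Lemma 2,
$$\|f(A)\|\le\|\operatorname{op}(b_f)\|+C\|f\|_\infty\int_{\partial\Sigma}\langle\lambda\rangle^{-1-\varepsilon}|d\lambda|\lesssim\|f\|_\infty .\qquad∎$$

## 4. Proofs of (b) and (c)

To repeat this argument in $S^0$, we need a Neumann series in that space.

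**Lemma 4.** *Let $e_\nu\to0$ in $S^{-\varepsilon}$, where $\varepsilon>0$. Then $1-e_\nu$ is $\#$-invertible for large $\nu$, and the inverses are bounded in $S^0$.*

*Proof.* For $v\in S^{-n-1}$ put
$$k_v(x,z)=(2\pi)^{-n}\int e^{iz\cdot\eta}v(x,\eta)\,d\eta,\qquad\|v\|_*=\sup_x\int|k_v(x,z)|\,dz .$$
Integration by parts bounds $\langle z\rangle^{n+1}|k_v|$ by a seminorm of $v$, so $\|\cdot\|_*$ is continuous on $S^{-n-1}$. Formula (2) reads
$$(v\#p)(x,\xi)=\int k_v(x,z)e^{-iz\cdot\xi}\,p(x-z,\xi)\,dz .$$
With $|p|_\ell=\sup_{x,\xi}\langle\xi\rangle^\ell|p(x,\xi)|$, it follows that
$$|v\#p|_\ell\le\|v\|_*\,|p|_\ell\qquad\text{for every }\ell.\tag{8}$$

Write $e=e_\nu$, and let $e^j$ denote its $\#$-powers. Fix an integer $J\ge(n+1)/\varepsilon$. After discarding finitely many $\nu$, we have $\|e^J\|_*\le\frac12$. We show that $\sum_{j\ge0}e^j$ converges absolutely in every seminorm of $S^0$, with bounds independent of $\nu$. Its sum is then the required inverse.

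Let $\partial^\gamma$ be a derivative of order $\ell$ in $(x,\xi)$. The corresponding $S^0$-seminorm of a symbol $p$ is at most $|\partial^\gamma p|_\ell$. Choose a multiple $K$ of $J$ with $K\varepsilon\ge n+1+2\ell$. For $K\le i<2K$, the derivatives of $e^i$ of order at most $\ell$ are then bounded in $S^{-n-1-\ell}$. Write each $j\ge K$ as $kK+i$ with such an $i$, so that
$$e^j=\underbrace{e^K\#\cdots\#e^K}_{k\text{ factors}}\#\,e^i .$$

By the product rule, $\partial^\gamma e^j$ is a sum of $(k+1)^\ell$ products. Estimate each of them by repeated use of (8). At most $\ell$ of the first $k$ factors are differentiated, and these have bounded $\|\cdot\|_*$. Each of the others is a power of $e^J$ and contributes a factor at most $\frac12$. The last factor has bounded $|\cdot|_\ell$. Thus
$$|\partial^\gamma e^j|_\ell\le C_\ell\,(k+1)^\ell\,2^{-k}.$$
This is summable over $j\ge K$, and the finitely many terms with $j<K$ are bounded in $S^0$. ∎

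**Proof of (b).** As in (7),
$$u_\lambda=b_\lambda+u_\lambda\#r_\lambda .\tag{9}$$
Whatever the order of $u_\lambda$ is assumed to be, iterating (9) shows that $u_\lambda\in S^0$.

We claim that $\langle\lambda\rangle u_\lambda$ is bounded in $S^0$. It suffices to check this along sequences in $\Lambda$ that tend to $\infty$ or to a point $\mu\in\Lambda$.

If $\lambda\to\infty$, then $r_\lambda\to0$ in $S^{-\varepsilon}$ and $u_\lambda\#(1-r_\lambda)=b_\lambda$. Lemmas 1 and 4 give the bound.

If $\lambda\to\mu$, insert the resolvent identity $u_\lambda=u_\mu+(\lambda-\mu)u_\lambda\#u_\mu$ into the right side of (9). This gives
$$u_\lambda\#\big(1-(\lambda-\mu)\,u_\mu\#r_\lambda\big)=b_\lambda+u_\mu\#r_\lambda .$$
Since $u_\mu\#r_\lambda$ is bounded in $S^{-\varepsilon}$, Lemma 4 applies again and proves the claim.

The resolvent identity now shows that $u_\lambda$ is continuous in $S^0$. By (9) and Lemma 3, $u_\lambda-b_\lambda=O(\langle\lambda\rangle^{-1-\varepsilon})$ in $S^0$. So the integral defining $f_\#(a)$ converges, and Lemma 2 gives
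$$q(f_\#(a))\le q(b_f)+C_q\|f\|_\infty\le M_q\|f\|_\infty .\qquad∎$$

**Proof of (c).** For large $\lambda\in\Lambda$, Lemmas 3 and 4 show that $1-r_\lambda$ and $1-r'_\lambda$ are $\#$-invertible. Thus $a-\lambda$ has a right and a left inverse, and so is $\#$-invertible.

Similarly,
$$(A-\lambda)\operatorname{op}(b_\lambda)=1-\operatorname{op}(r_\lambda)\ \text{ on }E,\qquad\operatorname{op}(b_\lambda)(\operatorname{op}(a)-\lambda)=1-\operatorname{op}(r'_\lambda)\ \text{ on }\mathcal S'.$$
By Lemma 3 alone, the right sides are invertible in $\mathcal L(E)$ for large $\lambda\in\Lambda$. Hence $A-\lambda$ is bijective. In fact $\operatorname{op}(a)-\lambda$ is injective on all of $E$, so $A$ is also the maximal realization of $\operatorname{op}(a)$ in $E$.

For $\lambda\in\Lambda$ and $t>0$ we have $\lambda-t\in\Lambda$ and $|\lambda-t|\ge t\sin\theta$. This gives both invertibility statements for large $t$. It also shows that $a+t$ inherits (1) for $(\alpha,\beta)\ne0$. Finally, (5) gives
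$$(w+t)\,|(a+t-\lambda)^{-1}|\lesssim1\qquad(|\xi|\ge C_0).$$
This yields (1) for $\alpha=\beta=0$. At $\lambda=0$ it shows that the spectrum of $a+t$ stays away from the origin. ∎

The proof of the Theorem is complete.

## 5. Manifolds and other symbol classes

Sections 4–6 of [BSS] extend the Theorem to three further settings. Apart from the pointwise check at the end of (c), the proofs of (a)–(c) used only the following facts.

- **(P1)** $b_\lambda$ is continuous and $O(\langle\lambda\rangle^{-1})$ in order zero, and $b_f=O(\|f\|_\infty)$ in order zero.
- **(P2)** The conclusion of Lemma 3 holds for some $\varepsilon>0$.
- **(P3)** The conclusion of Lemma 4 holds.

Fact (P3) is not needed for (a) or for the operator half of (c). We now check these facts in each setting.

### Closed manifolds

Let $1-\rho\le\delta<\rho$. Let $\Psi^s$ denote the operators of order $s$ and type $(\rho,\delta)$ on a vector bundle over a closed manifold, with the usual Fréchet topology. Replace $S^s,\mathcal S,\mathcal S'$ by $\Psi^s,C^\infty,\mathcal D'$. Suppose that, in a finite trivializing atlas $(U_j)$, the local symbols $a_j$ of $P\in\Psi^m$ are $\Lambda$-hypoelliptic, locally uniformly in $x$.

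Choose $\varphi_j,\psi_j\in C_c^\infty(U_j)$ with $\sum\varphi_j=1$ and $\psi_j=1$ near $\operatorname{supp}\varphi_j$. Cut off $a_j$ outside a neighbourhood of $\operatorname{supp}\psi_j$, so that $a_j\in S^m$. With $b_{j,\lambda}$ formed from $a_j$ as in Section 2, put
$$Q_j(p)=\psi_j\operatorname{op}(p)\psi_j,\qquad B_\lambda=\sum_jQ_j(\varphi_jb_{j,\lambda}).$$
Lemmas 1 and 2 are pointwise in $x$, so $B_\lambda$ satisfies (P1).

Let $p\in S^0$ be supported over $\operatorname{supp}\varphi_j$. By pseudolocality, the operators
$$PQ_j(p)-Q_j(a_j\#p)\quad\text{and}\quad Q_j(p)P-Q_j(p\#a_j)$$
are smoothing and depend continuously on $p$. For $p=\varphi_jb_{j,\lambda}$ they are therefore $O(\langle\lambda\rangle^{-1})$ in $\Psi^{-\varepsilon}$. For the same $p$, the proof of Lemma 3 shows that $(a_j-\lambda)\#p$ and $p\#(a_j-\lambda)$ differ from $\varphi_j$ by $O(\langle\lambda\rangle^{-\varepsilon})$ in $S^{-\varepsilon}$. Since $\sum Q_j(\varphi_j)=1$, (P2) follows.

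For (P3), let $T=T_\nu\to0$ in $\Psi^{-\varepsilon}$. Eventually $\|T\|_{\mathcal L(L^2)}\le\frac12$. Then $T^{j+2K}=T^KT^jT^K$ has norm at most $C_K2^{-j}$ between the Sobolev spaces $W^{-K\varepsilon,2}$ and $W^{K\varepsilon,2}$. For large $K$, this norm dominates any prescribed $C^k$-norm of the kernel, by Sobolev embedding. It therefore dominates any prescribed seminorm of $\Psi^0$. So $\sum T^j$ converges in $\Psi^0$ with uniform bounds.

Thus (a), (b) and (c) hold on closed manifolds, again without spectral invariance.

### Weyl–Hörmander classes

Let $g$ be a slowly varying, $\sigma$-temperate metric with Planck function $h\le1$. Let $\mathsf m$ be an admissible weight with $\mathsf m\lesssim h^{-L}$ for some $L>0$, as in [BSS, §6]. Let $a\in S(\mathsf m,g)$. Assume that for some $c,c'>0$, wherever $h\le c'$, the spectrum of $a$ avoids $\Lambda\cup\{|\lambda|\le c\}$ and
$$|a|^g_k\,|(a-\lambda)^{-1}|\le c_k\qquad(k\ge0,\ \lambda\in\Lambda).$$

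Use the Weyl quantization. Replace $S^0$ by $S(1,g)$ and $S^{-\varepsilon}$ by $S(h^\varepsilon,g)$. Let $p\prec W$ mean $|p|^g_k\le C_kW$ for all $k$.

The composition theorem [Hö, Theorem 18.5.4] gives the analogue of (3). Its leading term is $pp'$, and its remainder is continuous from $S(\mathsf m_1,g)\times S(\mathsf m_2,g)$ to $S(\mathsf m_1\mathsf m_2h^N,g)$. Its $j$-th term is a symplectically invariant linear combination of the products
$$\partial_\xi^\alpha\partial_x^\beta p\;\partial_x^\alpha\partial_\xi^\beta p',\qquad|\alpha+\beta|=j.$$
This term is $\prec h^jWW'$ when $p\prec W$ and $p'\prec W'$, which is the analogue of (4). To see this at a given point, use linear symplectic coordinates in which $g=\sum\kappa_i(dx_i^2+d\xi_i^2)$ with $\kappa_i\le h$.

Choose a regularization $\tilde h\in S(h,g)$ with $\tilde h\asymp h$. Put $\chi=\psi(\tilde h)$, where $\psi\in C_c^\infty(\mathbb R)$ has small support and equals $1$ near $0$. Then $\chi\in S(1,g)$, and $h\le c'$ near $\operatorname{supp}\chi$. On $\operatorname{supp}(1-\chi)$ we have $h\gtrsim1$ and hence $a\prec1$. This region plays the role of bounded $\xi$.

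The proofs of Lemmas 1–3 now apply with $N\ge L+1$ and $\varepsilon=1/(L+1)$. The last step of (6) becomes
$$hw^\varepsilon\lesssim h^{1-L\varepsilon}=h^\varepsilon .$$
This proves (P1) and (P2), and hence the following result.

**Corollary.** *Part (a) and the operator half of (c) hold for every such metric $g$ and for matrix-valued $a$.*

In [BSS] this is proved for scalar $a$, under the further assumptions that $g$ is geodesically temperate and of reinforced slowness.

For the statements about symbols in these classes, we keep those two assumptions and quote the same results as [BSS]. Under them, an element of $S(1,g)$ that is invertible on $L^2$ is invertible in $S(1,g)$ [Bo, Corollaire 4.4]. The invertible elements therefore form an open set, and in such a Fréchet algebra inversion is continuous [W]. This gives (P3), and hence (b) and the rest of (c).

### Beals–Fefferman classes

For $S^\mu_{\Phi,\varphi}$, put $h=(\Phi\varphi)^{-1}$ and $\mathsf m=e^\mu$. Replace $\langle\xi\rangle^{-\rho|\alpha|+\delta|\beta|}$ by $\Phi^{-|\alpha|}\varphi^{-|\beta|}$ in (1) and in the definition of $\prec$. Require hypoellipticity where $h\le c'$.

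We again assume $\mathsf m\lesssim h^{-L}$. This bound is also used in [BSS, §5], in the form $S^{\mu-(N,N)}_{\Phi,\varphi}\subset S^0_{\Phi,\varphi}$ for large $N$. It cannot be omitted: for $\Phi=\varphi^{-1}=\langle\xi\rangle^{1/2}$ and $c'<1$ the hypoellipticity condition is empty, while (c) fails for $a=-|\xi|^2$.

Formula (3) holds with a gain of $h^N$ in the remainder [B1], and (4) is again the product rule. With $\chi$, $N$ and $\varepsilon$ chosen as in the Weyl case, Lemmas 1–3 give (P1) and (P2). The operator statements follow. For the symbol statements, (P3) follows as above from the spectral invariance of $S^0_{\Phi,\varphi}$ in $\mathcal L(L^2)$ [B2].

The symbol statements in these last two settings are the only places where this paper uses spectral invariance.
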